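\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Assoc}{\mathcal{A}ssoc}
\newcommand{\Operad}{\operatorname{Operads}}
\newcommand{\hoOperad}{\widetilde{\Operad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sTot}{sTot}
\DeclareMathOperator{\Map}{Map}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Double delooping of totalization by means of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper gives a short proof of the Dwyer--Hess--Turchin double delooping of
the totalization of a multiplicative operad, and of all its partial
totalizations. Both loop coordinates appear at once, as the coordinates of a
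point in a polygon.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a topological non-$\Sigma$ operad $\calO$ together with a morphism
$\Assoc\to\calO$, where $\Assoc$ has a single point in every arity $n\geq0$.
We write $\mu_n\in\calO(n)$ for the image of this point. Such a
\emph{multiplicative} operad determines a cosimplicial space
$\calO(\bullet)$~\cite{MS}. Dwyer and Hess~\cite{DH} and, independently,
Turchin~\cite{T} proved that if $\calO(0)\simeq\calO(1)\simeq *$, then
\begin{equation}\label{eq:main}
\Tot\calO(\bullet)\simeq\Omega^2\hoOperad(\Assoc,\calO).
\end{equation}
(Here $\Tot$ is the homotopy totalization, and the tilde indicates derived
morphisms.) Turchin also treated the partial totalizations, with and without
degeneracies:
\begin{align}
\Tot_N\calO(\bullet)&\simeq\Omega^2\hoOperad_N(\Assoc|_N,\calO|_N),
\label{eq:mainN}\\
\sTot_N\calO(\bullet)&\simeq\Omega^2\hoOperad_N(\Assoc_{>0}|_N,\calO|_N).
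\label{eq:mains}
\end{align}
In these formulas $|_N$ is the truncation to arities $\leq N$, and
$\Assoc_{>0}$ is $\Assoc$ with its point of arity zero removed. We prove
\eqref{eq:main}--\eqref{eq:mains} by a single argument.

Both original proofs deloop twice, passing through bimodules over $\Assoc$.
In~\cite{DH} each step uses a theorem on monoids in model categories, and
in~\cite{T} each step compares explicit resolutions. Batanin and
De~Leger~\cite{BDL} derive the two steps from a theory of cofinal morphisms of
polynomial monads. Within that theory De~Leger~\cite{DL} obtains both loops at
once, from the contractibility of a classifier made of trees with five kinds of
vertices. For higher dimensional versions see~\cite{DT,DL2}. The proof below
needs no intermediate delooping, no particular resolution and no cofinality
theorem. Its only tool is induction over cells.

The construction has two steps. Take any cellular model $W$ of $\Assoc$ and map
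it to the operad of little intervals. An operation $w\in W(n)$ then determines
$n$ little half-discs in a half-disc. Their complement is a curved $(n+1)$-gon
$P(w)$, and composition of operations glues polygons along a side. In the first
step (Sections~\ref{s:polygons} and~\ref{s:Z}) the polygons are assembled into
a cofibrant cosimplicial space $Z$. It is generated by a vertex, an edge, and
one $(d+2)$-cell for each generating $d$-cell of $W$. Its components are
contractible because those of $W$ and the polygons are. Hence a point of
$\Tot\calO(\bullet)$ is a family of maps $P(w)\to\calO(n)$ compatible with
gluing. The second step (Section~\ref{s:deloop}) is an Eckmann--Hilton argument.
A double loop of morphisms $W\to\calO$ is a family of maps from the half-disc to
the spaces $\calO(n)$, and up to homotopy the map indexed by $w$ can be
concentrated in $P(w)$. Composable maps then have disjoint supports, so that
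composing them is the same as gluing them.

We mention the sources of the ingredients. The half-discs are those of the
Swiss-cheese operad~\cite{V}, and the semidirect product of
Section~\ref{s:deloop} is that of~\cite{SW}. The shift by two in the dimensions
of cells is the guiding observation of~\cite{T}, which is the work closest to
ours; the device of puncturing a cell in Proposition~\ref{p:support} also comes
from there. This shift is attributed to translations and rescalings
in~\cite{DT}. When $W$ is the Stasheff operad, our cells are products of an
associahedron and a polygon, which recalls the description of the associahedron
as a fiber polytope~\cite{BS}. We actually prove a fiber sequence valid for
every multiplicative operad, Theorem~\ref{t:fiber}. For related fiber sequences
see~\cite{DH,BDL}, and for a stable analogue see~\cite{H}.

\section{Cofibrant models}\label{s:models}

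\subsection{Cell attachments}\label{ss:cells}
Spaces are compactly generated, fibrations are Hurewicz fibrations, and operads
are non-$\Sigma$. An operad $W$ is \emph{cellular} if it is the colimit of a
continuous well-ordered sequence $W_\lambda$, where $W_0=\{\id\}$ and
$W_{\lambda+1}$ is obtained from $W_\lambda$ by freely attaching a disc $D^d$
along a map $\partial D^d\to W_\lambda(n)$. We call the resulting map
$e\colon D^d\to W(n)$ a \emph{generating cell}. Thus
\begin{equation}\label{eq:attach}
\Operad(W_{\lambda+1},\calO)=\Operad(W_\lambda,\calO)
\times_{\Map(\partial D^d,\calO(n))}\Map(D^d,\calO(n)).
\end{equation}
The same words apply to the other algebraic structures below. We use three
standard facts.

\begin{itemize}
\item[(A)] Every operad or (semi)cosimplicial space, truncated or not, receives
a degreewise weak equivalence from a cellular one, called its \emph{cofibrant
model}. Derived morphisms are morphisms out of such a model, and the homotopy
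type of their space does not depend on the model. This follows from the model
structure of~\cite[Theorem~2.1]{BM}.
\item[(B)] A termwise weak equivalence of diagrams of spaces induces a weak
equivalence of pushouts along closed cofibrations, and of colimits of
well-ordered sequences of closed cofibrations~\cite[Appendix]{BV}.
\item[(C)] A termwise homotopy equivalence induces a homotopy equivalence of
pullbacks along fibrations, and of limits of well-ordered towers of fibrations.
Restriction of maps along a closed cofibration is a fibration. If $W$ is
cellular, $\Operad(W,-)$ takes degreewise (trivial) fibrations to (trivial)
fibrations. These are properties of the Str{\o}m model
structure~\cite[Section~17.1]{MP}, combined in the last case with induction
on~\eqref{eq:attach}.
\end{itemize}

\subsection{(Truncated) operads}
Fix $1\leq N\leq\infty$. The value $N=\infty$ means that nothing is truncated.
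An $N$-truncated operad consists of spaces $V(0),\dots,V(N)$, an identity, and
those compositions $\circ_i$ which stay in this range, subject to the operad
axioms.

\begin{lemma}\label{l:W}
There is a cellular operad $W$ with generating cells in arities $\leq N$, such
that $W(k)$ is weakly contractible for $k\leq N$ and
\[
\Operad(W,\calO)=\hoOperad_N(\Assoc|_N,\calO|_N).
\]
\end{lemma}

\begin{proof}
For $N=\infty$ this is (A). Otherwise let $V$ be a cofibrant model of
$\Assoc|_N$, and let $W$ be its image under the left adjoint of truncation.
Then $W$ is cellular with the same generating cells, and the formula holds by
adjunction. It remains to see that $W|_N=V$. An element of $W$ is a planar tree
with vertices labeled in $V$, modulo the identity and the compositions of $V$.
If the tree has at most $N$ leaves, we can compose it in $V$: first absorb the
vertices without inputs, one at a time, after which all compositions are in
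range. By associativity, absorbing such a vertex commutes with every other
composition in range. So the result is well defined, and it gives an inverse to
$V\to W|_N$.
\end{proof}

From now on $W$ is such an operad.

\subsection{Weak bimodules and cosimplicial spaces}\label{ss:wb}
A \emph{weak} (or \emph{infinitesimal}) \emph{bimodule} over $W$ is a sequence
of spaces $M(n)$, $n\geq0$, with compositions $w\circ_i x$ and $x\circ_i w$ for
$w\in W$ and $x\in M$. They must satisfy all instances of the operad axioms in
which exactly one argument belongs to $M$; see~\cite{AT,T}. Colimits of weak
bimodules are formed degreewise.

In the free weak bimodule on an element $x$ of degree $n$, each element has a
unique expression $u_0\circ_i\bigl(x(u_1,\dots,u_n)\bigr)$ with $u_j\in W$. In
degree $k$ we record $i$ and the arities of the $u_j$ by a non-decreasing map
$\alpha\colon[n]\to[k]$, where $[n]=\{0,\dots,n\}$: we let $\alpha(0)=i-1$ and
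let $\alpha(j)-\alpha(j-1)$ be the arity of $u_j$. The elements of type $\alpha$
form the space
\begin{equation}\label{eq:free}
W\langle\alpha\rangle=W\bigl(k+1-\alpha(n)+\alpha(0)\bigr)\times
\prod_{j=1}^n W\bigl(\alpha(j)-\alpha(j-1)\bigr).
\end{equation}
Consequently, attaching an $m$-cell in degree $n$ to $M$ attaches to $M(k)$ one
\emph{piece} $W\langle\alpha\rangle\times D^m$, along
$W\langle\alpha\rangle\times\partial D^m$, for every $\alpha\colon[n]\to[k]$.

With $\Assoc$ in place of $W$ the space~\eqref{eq:free} is a point. In this way
weak bimodules over $\Assoc$ are identified with cosimplicial spaces, and
$\calO$ with $\calO(\bullet)$. Any cosimplicial space is a weak bimodule over $W$
through the unique morphism $q\colon W\to\Assoc$.

For a cosimplicial space $X$, the space $\Tot_NX$ is the homotopy limit of its
part in degrees $\leq N$, that is, the space of derived morphisms from the point
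to this part. Therefore
\begin{equation}\label{eq:tot}
\Tot_NX=\Map_\Delta(Z,X)
\end{equation}
for any cellular cosimplicial space $Z$ which has generating cells in degrees
$\leq N$ and is weakly contractible in degrees $\leq N$.

\section{Weak bimodule $PW$ of polygons}\label{s:polygons}

\subsection{Polygons}
Let $\calC_1$ be the operad of little intervals. A point of $\calC_1(n)$ is a
tuple $c=(c_1,\dots,c_n)$ of strictly increasing affine maps $[-1,1]\to[-1,1]$
with $c_i(1)\leq c_{i+1}(-1)$. Let $H\subset\mathbb C$ be the closed upper half
of the unit disc, and $J\subset H$ the upper semicircle. The complex affine
extension of each $c_i$ maps $H$ into itself. Let $\varphi_c(t)$ be the height of
$\bigcup_ic_i(J)$ above $t\in[-1,1]$, taken to be zero outside the little
intervals. The \emph{polygon} of $c$ is
\[
P(c)=\bigl\{(t,y)\in H\bigm|\varphi_c(t)\leq y\leq\sqrt{1-t^2}\,\bigr\}.
\]
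Let $U(c)$ be the subset where both inequalities are strict. The \emph{sides} of
$P(c)$ are the arcs $J,c_1(J),\dots,c_n(J)$. The real points of $P(c)$ form $n+1$
disjoint closed intervals, possibly of length zero. We call them \emph{corners}
and number them $0,\dots,n$ from left to right. The sides and the corners
together make up $P(c)\setminus U(c)$. Notice that $P(\id)=J$, that $P(c)=H$ for
$n=0$, and that
\begin{equation}\label{eq:glue}
P(c\circ_ic')=P(c)\cup c_iP(c'),\qquad P(c)\cap c_iP(c')=c_i(J).
\end{equation}

\begin{figure}[h]
\begin{tikzpicture}[scale=.85]
\filldraw[fill=black!8] (3,0) arc (0:180:3) -- cycle;
\filldraw[fill=white] (-1.2,0) arc (0:180:.7) -- cycle;
\filldraw[fill=black!22] (2.6,0) arc (0:180:1.6) -- cycle;
\filldraw[fill=white] (.8,0) arc (0:180:.55) -- cycle;
\filldraw[fill=white] (2.3,0) arc (0:180:.55) -- cycle;
\node at (-1,1.8) {$P(c)$};
\node at (1,1) {$c_2P(c')$};
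\end{tikzpicture}
\caption{Two triangles glued into the quadrilateral $P(c\circ_2c')$.}
\end{figure}

The rectangle $R=[-1,1]\times[0,1]$ is mapped onto $P(c)$, continuously in $c$,
by
\[
\pi_c(t,s)=\bigl(t,\ (1-s)\varphi_c(t)+s\sqrt{1-t^2}\,\bigr).
\]
If $c\neq\id$, then $\varphi_c(t)<\sqrt{1-t^2}$ for $|t|<1$. In this case
different sides meet only in corners, and $\pi_c$ takes the interior of $R$
homeomorphically onto $U(c)$.

\begin{lemma}\label{l:r}
There is a morphism $r\colon W\to\calC_1$ such that $r(e(x))\neq\id$ for every
generating cell $e\colon D^d\to W(n)$ and every $x\notin\partial D^d$.
\end{lemma}

\begin{proof}
Each $\calC_1(n)$ is convex. To extend $r$ over a generating cell, send the
center of $D^d$ to any point other than $\id$ and interpolate linearly along the
radii. If $n=1$, interior points go to intervals of length less than~$2$.
\end{proof}

We fix $r$ and write $w_i$, $P(w)$, $U(w)$, $\pi_w$ for the objects associated
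with $c=r(w)$. For a generating cell $e$ consider the spaces
$U_e\subset P_e\subset B_e=D^d\times H$, where
\[
P_e=\{(x,p)\mid p\in P(e(x))\},\qquad
U_e=\{(x,p)\mid x\notin\partial D^d,\ p\in U(e(x))\}.
\]

\begin{lemma}\label{l:cell}
Each of the spaces $P_e$ and $B_e$ is obtained from the complement of $U_e$ in it
by attaching one $(d+2)$-cell.
\end{lemma}

\begin{proof}
These spaces are compact Hausdorff, and $U_e$ is open in them. The map
$(x,\xi)\mapsto(x,\pi_{e(x)}(\xi))$ takes the interior of $D^d\times R$
homeomorphically onto $U_e$, and its boundary into $P_e\setminus U_e$.
\end{proof}

\subsection{Cells of $PW$}
The spaces
\[
PW(n)=\{(w,p)\in W(n)\times H\mid p\in P(w)\}
\]
form a weak bimodule over $W$, with actions
\[
(w,p)\circ_iv=(w\circ_iv,\,p),\qquad w\circ_i(v,p)=(w\circ_iv,\,w_i(p)).
\]
Let $E\subset PW$ be the weak subbimodule of the pairs $(w,p)$ with $p$ real.

\begin{proposition}\label{p:cells}
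The weak bimodule $PW$ is obtained from $E$ by attaching one $1$-cell in
degree~$1$, and then one $(d+2)$-cell in degree $n$ for each generating cell
$D^d\to W(n)$ of $W$.
\end{proposition}

\begin{proof}
Let $F_0$ be obtained from $E$ by attaching the arc $J=P(\id)$ in degree~$1$
along its endpoints $(\id,\pm1)$. It comes with a morphism $F_0\to PW$. We will
describe morphisms out of $PW$ as morphisms of operads out of $W$.

Given a morphism of weak bimodules $b\colon F_0\to M$, let $Y_b(n)$ be the set of
pairs $(w,f)$, where $w\in W(n)$ and $f\colon P(w)\to M(n)$ is a continuous map
such that
\begin{equation}\label{eq:boundary}
f(p)=b(w,p),\qquad f(z)=b(z)\circ_1w,\qquad f(w_i(z))=w\circ_ib(z)
\end{equation}
for all real $p\in P(w)$, all $z\in J$ and all $i$. Put
$(w,f)\circ_i(v,g)=(w\circ_iv,h)$, where
\begin{equation}\label{eq:paste}
\begin{aligned}
h(p)&=f(p)\circ_iv&&\text{for }p\in P(w),\\
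h(w_i(p))&=w\circ_ig(p)&&\text{for }p\in P(v).
\end{aligned}
\end{equation}
By~\eqref{eq:glue} this defines $h$, since at a point $w_i(z)$ of the common side
both formulas give $w\circ_i(b(z)\circ_1v)$. The weak bimodule axioms show that
$h$ satisfies~\eqref{eq:boundary} and that $Y_b$ is an operad over $W$, with
identity $(\id,b|_J)$.

We topologize $Y_b(n)$ by the embedding $(w,f)\mapsto(w,f\pi_w)$ into
$W(n)\times\Map(R,M(n))$. Surjections of compact Hausdorff spaces are quotient
maps. Hence a lift to $Y_b(n)$ of a map $x\mapsto w_x$ from a compact Hausdorff
space to $W(n)$ is continuous exactly when $f_x(p)$ is jointly continuous in
$(x,p)$. In particular the compositions~\eqref{eq:paste} are continuous.
Comparing~\eqref{eq:paste} with the actions on $PW$, we see that
\emph{extensions of $b$ to $PW$ are the same as operad sections of $Y_b\to W$.}

Let $\Phi_\lambda(M)$ be the set of pairs $(b,\sigma)$, where $b\colon F_0\to M$
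and $\sigma\colon W_\lambda\to Y_b$ is a morphism of operads over $W$. The functor
$\Phi_0$ is represented by $F_0$. Suppose that $\Phi_\lambda$ is represented by
$F_\lambda$, and let $e\colon D^d\to W(n)$ be the next generating cell.
By~\eqref{eq:attach}, an extension of $\sigma$ to $W_{\lambda+1}$ is a map
$P_e\to M(n)$ with prescribed restriction to $P_e\setminus U_e$. This restriction
is given by $\sigma$ over $\partial D^d$, and by~\eqref{eq:boundary} on the sides
and corners. The prescriptions agree over $\partial D^d$ because $\sigma$ takes
values in $Y_b$. They agree over the interior because there the sides meet only in
corners, where all the formulas give $b(w,p)$. So they define a continuous map
$P_e\setminus U_e\to M(n)$. It is natural in $(M,b,\sigma)$, and hence comes from
a map $P_e\setminus U_e\to F_\lambda(n)$. By Lemma~\ref{l:cell}, the functor
$\Phi_{\lambda+1}$ is therefore represented by $F_\lambda$ with one $(d+2)$-cell
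attached in degree~$n$.

At limit ordinals we take colimits. The weak bimodule obtained at the end
represents the same functor as $PW$, so it is isomorphic to $PW$ under $F_0$.
\end{proof}

\section{Cofibrant model $Z$ of the cosimplicial point}\label{s:Z}

Let $[\bullet]$ be the discrete cosimplicial space $k\mapsto[k]$. It is free on
one point in degree~$0$. Let $E_j(k)\subset E(k)$ consist of the pairs $(w,p)$
with $p$ in the $j$-th corner. Sending $E_j(k)$ to $j$ defines a morphism of weak
bimodules $E\to[\bullet]$.

Restriction along $q\colon W\to\Assoc$ has a left adjoint $q_!$, from weak
bimodules over $W$ to cosimplicial spaces. Define $Z$ as the pushout of
\[
[\bullet]\longleftarrow q_!E\longrightarrow q_!PW.
\]
Thus a morphism from $Z$ to a cosimplicial space $X$ consists of a point
$x\in X(0)$ and a morphism of weak bimodules $PW\to X$ which sends each $E_j(k)$
to the image of $x$ under $j\colon[0]\to[k]$.

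The functor $q_!$ preserves free objects and colimits. By
Proposition~\ref{p:cells}, $Z$ is therefore obtained from $[\bullet]$ by attaching
cells of the same degrees and dimensions as those which produce $PW$ from $E$. In
particular $Z$ is cellular, with generating cells in degrees $\leq N$. On the
pieces of Subsection~\ref{ss:wb} the natural map $PW(k)\to Z(k)$ is the projection
\begin{equation}\label{eq:piece}
W\langle\alpha\rangle\times D^m\longrightarrow\{\alpha\}\times D^m.
\end{equation}

\begin{proposition}\label{p:contractible}
The space $Z(k)$ is weakly contractible for $k\leq N$.
\end{proposition}

\begin{proof}
Moving $p$ vertically upwards deforms $PW(k)$ onto $W(k)\times J$, so $PW(k)$ is
weakly contractible. We show that $PW(k)\to Z(k)$ is a weak equivalence.

Moving $p$ to the midpoint of its corner deforms $E_j(k)$ onto a copy of $W(k)$.
So $E(k)\to[k]$ is a weak equivalence. All arities in~\eqref{eq:free} are at most
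$k$, except that $k+1$ occurs when $\alpha$ is constant. Hence for $k<N$ all the
maps~\eqref{eq:piece}, and their restrictions to $\partial D^m$, are weak
equivalences, and we conclude by~(B). This completes the proof if $N=\infty$.

If $k=N<\infty$, the pieces with constant $\alpha$ need a separate argument. The
union of $E_j(N)$ and of all pieces with $\alpha\equiv j$ is
\[
K_j=E_j(N)\cup\{u\circ_{j+1}y\mid u\in W(N+1),\ y\in PW(0)\}.
\]
These pieces are attached only to $E_j(N)$ and to one another, because
precomposing a constant map gives a map with the same constant value. So they may
be attached before all the others. The polygon of an operation of arity zero is
the whole of $H$. Hence moving $p$ vertically downwards deforms $K_j$ onto
$E_j(N)$, and $K_j$ is weakly contractible. The corresponding part of $Z(N)$ is a
copy of $Z(0)$, which is weakly contractible since $0<N$. Thus our map is a weak
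equivalence from $\coprod_jK_j$ to the union of these copies. On all the remaining
pieces \eqref{eq:piece} is a weak equivalence, and (B) applies again.
\end{proof}

We may now use this $Z$ in~\eqref{eq:tot}. Let $\Gamma\subset Z$ be generated by
the vertex in degree~$0$ and the $1$-cell $J$ in degree~$1$. A morphism
$\Gamma\to\calO(\bullet)$ is a point of $\calO(0)$ together with a path between
its two cofaces in $\calO(1)$, that is, a point of $\sTot_1\calO(\bullet)$.
Restriction to $\Gamma$ is thus a fibration
\begin{equation}\label{eq:fibration}
\Tot_N\calO(\bullet)\longrightarrow\sTot_1\calO(\bullet).
\end{equation}
Let $C$ be its fiber over the point given by $\mu_0$ and the constant path at
$\mu_1$. By the universal property of $Z$, the space $C$ consists of the morphisms
of weak bimodules $PW\to\calO$ which are equal to $\mu_n$ on the sides and corners
of $P(w)$, for all $n$ and all $w\in W(n)$.

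\section{Double delooping}\label{s:deloop}

Loops in $\Operad(W,\calO)$ are based at the composite $W\to\Assoc\to\calO$.

\begin{theorem}\label{t:fiber}
For every multiplicative operad $\calO$ and every $1\leq N\leq\infty$, the fiber
$C$ of~\eqref{eq:fibration} is connected to
$\Omega^2\hoOperad_N(\Assoc|_N,\calO|_N)$ by a zigzag of homotopy equivalences
natural in $\calO$.
\end{theorem}

The delooping theorem follows at once.

\begin{theorem}\label{t:main}
If $\calO(0)$ and $\calO(1)$ are contractible, then one has the homotopy
equivalences~\eqref{eq:main} and~\eqref{eq:mainN}, for all $N\geq0$. If they are
weakly contractible, one has weak equivalences instead.
\end{theorem}

\begin{proof}
The base of~\eqref{eq:fibration} is fibered over $\calO(0)$, and its fibers are
spaces of paths in $\calO(1)$ with fixed ends. It is therefore (weakly)
contractible, and Theorem~\ref{t:fiber} gives the result for $1\leq N\leq\infty$.
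For $N=0$ the two sides of~\eqref{eq:mainN} are $\calO(0)$ and
$\Omega^2\calO(0)$, which are both (weakly) contractible.
\end{proof}

\subsection{Twisted families}
Let $\Omega^2\calO(n)$ be the space of maps $(H,\partial H)\to(\calO(n),\mu_n)$.
These spaces form an operad under pointwise composition, and
\[
\Omega^2\Operad(W,\calO)=\Operad(W,\Omega^2\calO).
\]
The contractible monoid $G=\calC_1(1)$ acts on $\Omega^2\calO$ by operad
endomorphisms: $g_*h$ equals $hg^{-1}$ on $g(H)$ and $\mu_n$ elsewhere. A
\emph{twisted family} is a sequence of continuous maps
$W(n)\to\Omega^2\calO(n)$, $w\mapsto h_w$, such that $h_{\id}$ is constant and
\begin{equation}\label{eq:twisted}
h_{w\circ_iv}=h_w\circ_i(w_i)_*h_v.
\end{equation}
Denote the space of twisted families by $T$.

\begin{proposition}\label{p:twist}
The spaces $T$ and $\Omega^2\Operad(W,\calO)$ are two fibers of one fibration with
contractible base.
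\end{proposition}

\begin{proof}
The spaces $\calG(n)=G^n$ form an operad containing $\calC_1$, with
\[
g\circ_ig'=(g_1,\dots,g_{i-1},\,g_ig'_1,\dots,g_ig'_m,\,g_{i+1},\dots,g_n).
\]
Since $G$ acts by operad endomorphisms, the spaces $G^n\times\Omega^2\calO(n)$
form an operad $\calG\ltimes\Omega^2\calO$, with
\[
(g,h)\circ_i(g',h')=\bigl(g\circ_ig',\ h\circ_i(g_i)_*h'\bigr).
\]
Its projection to $\calG$ is degreewise a fibration, and $\calG\to\Assoc$ is
degreewise a trivial fibration. By (C), the map
\[
\Operad(W,\calG\ltimes\Omega^2\calO)\longrightarrow\Operad(W,\calG)
\]
is a fibration with contractible base. Its fiber over $r$ is $T$. Its fiber over
the morphism $w\mapsto(\id,\dots,\id)$ is $\Operad(W,\Omega^2\calO)$.
\end{proof}

\subsection{Supports and proof of Theorem~\ref{t:fiber}}
Suppose that $h_w\in\Omega^2\calO(n)$ equals $\mu_n$ outside $U(w)$, and that
$h_v\in\Omega^2\calO(m)$ equals $\mu_m$ outside $U(v)$. Then
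$h_w\circ_i(w_i)_*h_v$ equals $h_w\circ_i\mu_m$ on $P(w)$, equals
$\mu_n\circ_i(h_vw_i^{-1})$ on $w_iP(v)$, and equals $\mu_{n+m-1}$ outside
$U(w\circ_iv)$. So this support condition is preserved by the
composition~\eqref{eq:twisted}, and it turns~\eqref{eq:twisted}
into~\eqref{eq:paste}. It follows that extension by $\mu_n$ identifies $C$ with the
subspace of $T$ where $h_w=\mu_n$ outside $U(w)$ for all $w$. It also follows that
this condition need only be checked on generating cells.

\begin{proposition}\label{p:support}
The inclusion $C\subset T$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $C_\lambda\subset T_\lambda$ be the analogous spaces of families indexed by
$W_\lambda$. Both $C_0$ and $T_0$ are points. For the next generating cell
$e\colon D^d\to W(n)$, formula~\eqref{eq:attach} gives
\begin{align*}
C_{\lambda+1}&=C_\lambda\times_{\Map(B_e\setminus U_e,\calO(n))}
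\Map(B_e,\calO(n)),\\
T_{\lambda+1}&=T_\lambda\times_{\Map(\partial B_e,\calO(n))}
\Map(B_e,\calO(n)).
\end{align*}
In both lines the prescribed values are $h_{e(x)}(p)$ for $x\in\partial D^d$, and
$\mu_n$ elsewhere. Both are pullbacks along fibrations, the first by
Lemma~\ref{l:cell} and the second because $B_e$ is a ball.

Remove a point of $U_e$ from $B_e$. What is left deformation retracts onto
$\partial B_e$, and by Lemma~\ref{l:cell} also onto $B_e\setminus U_e$. So the
inclusion $\partial B_e\subset B_e\setminus U_e$ is a homotopy equivalence. By (C),
if $C_\lambda\to T_\lambda$ is a homotopy equivalence, then so is
$C_{\lambda+1}\to T_{\lambda+1}$. The spaces $C_\lambda$ and $T_\lambda$ form towers
of fibrations, so (C) also covers the limit ordinals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fiber}]
By Propositions~\ref{p:support} and~\ref{p:twist}, the inclusions
\[
C\hookrightarrow T\hookrightarrow\Operad(W,\calG\ltimes\Omega^2\calO)
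\hookleftarrow\Omega^2\Operad(W,\calO)
\]
are homotopy equivalences. By Lemma~\ref{l:W} the last space is the required double
loop space.
\end{proof}

The operad $W$ for $N+1$ can be built by attaching cells to the one for $N$, and $r$
can be extended over these cells. With such choices all our maps commute with
restriction from $N+1$ to $N$, so \eqref{eq:mainN} is an equivalence of towers.

\subsection{Delooping without degeneracies}

\begin{theorem}\label{t:semi}
Theorems~\ref{t:fiber} and~\ref{t:main} hold with $\Assoc_{>0}$ and $\sTot_N$ in
place of $\Assoc$ and $\Tot_N$. In particular one has~\eqref{eq:mains}.
\end{theorem}

\begin{proof}
In Lemma~\ref{l:W} start from a cofibrant model of $\Assoc_{>0}|_N$. Then
$W(0)=\emptyset$, and $W(k)$ is weakly contractible for $1\leq k\leq N$. The
space~\eqref{eq:free} is now empty unless $\alpha$ is injective, and weak bimodules
over $\Assoc_{>0}$ are semicosimplicial spaces. Define the semicosimplicial space $Z$
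as before, using $q\colon W\to\Assoc_{>0}$.

Only Proposition~\ref{p:contractible} needs a comment. Apart from the vertex, all
generating cells of $Z$ lie in degrees $n\geq1$. Hence $Z(0)$ is a point. For
$1\leq k\leq N$, $n\geq1$ and injective $\alpha\colon[n]\to[k]$, all arities
in~\eqref{eq:free} lie between $1$ and $k$. So (B) applies directly, even for $k=N$.
The rest of the argument is unchanged.
\end{proof}

\end{document}
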